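\documentclass{amsart}
\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\one}{\mathbf{1}}

\title[Quasi-automorphisms of cubical complexes]{Finiteness Lengths of Quasi-Automorphism Groups of Cubical Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Audino, Aydel, and Farley proved that the groups $QF$, $QT$, and $QV$ of quasi-automorphisms of the infinite binary tree have type $F_\infty$. We replace the tree by any locally finite CAT($0$) cubical complex with a finite similarity structure. We find the exact finiteness length of the resulting quasi-automorphism group, and of every subgroup that contains its commutator subgroup.

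In particular, the higher-dimensional groups $dQV$ have type $F_\infty$, and so does the quasi-automorphism group attached to any cocompactly cubulated group that is not virtually abelian. We also show that $QF$, $QT$, and $QV$ remain of type $F_\infty$ when each vertex of the tree is replaced by a copy of any complex in our class.
\end{abstract}

\maketitle

\section{Introduction}

A quasi-automorphism of a tree cuts the tree along finitely many edges and fits the pieces together again. The same recipe makes sense in a CAT($0$) cubical complex $X$, where one cuts along finitely many hyperplanes. The pieces may be taken to be convex sets of a simple kind, which we call \emph{boxes}. We will assume that $X$ carries a \emph{finite similarity structure}. This is a choice of allowed isomorphisms between boxes, under which there are finitely many types of box, each with finitely many symmetries. We let $Q(X)$ denote the group of vertex permutations that are piecewise given by allowed isomorphisms. The ordered binary tree $\mathcal T$ yields the group $QV$, and a union of rays yields a Houghton group.

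The group $QV$ maps onto Thompson's group $V$, and the preimages of $F$ and $T$ are called $QF$ and $QT$. Nucinkis and St.~John-Green \cite{NJG} proved that $QF$ has type $F_\infty$. Audino, Aydel, and Farley \cite{AAF} proved this for all three groups, and for their analogues over regular forests. They left open the right hypotheses for other trees. Farley and Hughes \cite{FH} recovered the result for $QV$ within a general theory. They proposed $2QV=Q(\mathcal T\times\mathcal T)$ as a further example to be treated, and noted that they offer no method for disproving type $F_m$. Type $F_\infty$ is also known for related groups acting minimally on Cantor sets, such as the groups $dV$ \cite{FMWZ} and the full groups of irreducible shifts of finite type \cite{Matui} and of their products \cite{Li}.

Flat complexes behave differently. Brown \cite{Brown} showed that the Houghton group on $r$ rays has type $F_{r-1}$ but not $FP_r$. Bieri and Sach \cite{BS} found the same finiteness length for the piecewise translations of a stack of $r$ orthants, and gave lower bounds for groups of piecewise isometries. Other Euclidean tessellations are studied in \cite{BFS}.

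Our aim is to compute the finiteness length of $Q(X)$ for every $X$, with no assumption on dimension, growth, or homogeneity. Call a point of the Roller compactification of $X$ a \emph{pole} if its $Q(X)$-orbit is finite. We will see that there are finitely many poles, that each is approached along finitely many directions, and that each direction gives a character $\chi_i$ of a finite-index subgroup $Q^0$. Let $Q_c$ be the group of elements that are the identity near every pole. Our main result (Theorem \ref{theorem:main}) reads as follows.

\begin{quote}
\emph{Let $[Q_c,Q_c]\le H\le Q(X)$. Then $H$ has type $F_m$ if and only if it has type $FP_m$, if and only if no non-empty combination of at most $m$ of the $\chi_i$, with positive coefficients, vanishes on $H\cap Q^0$.}
\end{quote}

For $H=Q(X)$ the condition is a finite system of linear inequalities (Proposition \ref{proposition:valuation}). It shows that $dQV=Q(\mathcal T^d)$ has type $F_\infty$ for all $d$, while adding $r\geq 1$ rays to each factor lowers the finiteness length to exactly $r^d-1$. If an infinite group $\Gamma$ acts properly and cocompactly on $X$, then the group of piecewise-$\Gamma$ permutations has type $F_\infty$ precisely when $\Gamma$ is not virtually abelian. Analogues of $QF$ and $QT$ require an ordering, which a general complex lacks. We treat them for a binary tree whose vertices are replaced by copies of an arbitrary complex $Y$ in our class. All of these groups have type $F_\infty$ (Theorem \ref{theorem:ordered}), and the main theorem of \cite{AAF} is the case in which $Y$ is a point.

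Several ingredients come from earlier work. Similarity structures and posets of tilings are adapted from \cite{Hughes, FH}. The complex of charts is modelled on the posets of injections in \cite{Brown, BS}. Our directions and characters are instances of Hagen's minimal boundary sets \cite{Hagen} and Caprace's transfer characters \cite[Appendix B]{CFI}. Filtering by convex subsets of a space of characters is an idea from \cite{BR}, and detecting cycles in a product of trees is familiar from \cite{Bux}. Other debts are noted where they occur.

The article is arranged as follows. Section \ref{section:groups} defines the groups. Section \ref{section:poles} shows that every pole has a neighborhood which is contracted by commuting similarities, as an orthant is by translations. Section \ref{section:large} treats regions that contain many copies of each of their boxes. A tiling with many tiles may have no tiles that can be merged, so there we supplement the usual descending edges by moves that come from cancellation in a commutative monoid. In Section \ref{section:length}, the groups of Section \ref{section:large} appear as stabilizers in a finite-dimensional complex, and the main theorem follows. Section \ref{section:applications} contains the applications.

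\section{Quasi-automorphism groups of cubical complexes} \label{section:groups}

\subsection{Boxes and subdivisions}

Let $X$ be the vertex set of a locally finite CAT($0$) cubical complex with a root $o$. We also allow finitely many components, each with its own root. The notions below are then applied one component at a time.

We identify a vertex with the set of hyperplanes that separate it from $o$. For hyperplanes $p,q$, write $p<q$ if $p$ separates $q$ from $o$, and say that $p$ and $q$ \emph{conflict} if no vertex contains both. Each hyperplane has finitely many predecessors. An \emph{ideal} of a poset is a downward closed subset. The vertices are exactly the finite conflict-free ideals. The \emph{Roller compactification} $\overline X$ is the space of all conflict-free ideals, with the product topology \cite{Roller}.

\begin{definition} (Boxes)
A hyperplane $p\notin v$ is \emph{available} at the vertex $v$ if $v\cup\{p\}$ is a vertex. If $\Phi$ is a set of hyperplanes available at $v$, then
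\[ B(v,\Phi)=\{u\in X\mid u\supseteq v,\ u\cap\Phi=\emptyset\} \]
is a \emph{box} with \emph{root} $v$. To \emph{cut} this box is to choose $p\notin\Phi$ available at $v$, and to separate the vertices that contain $p$ from those that do not. A \emph{subdivision} of a box is a partition obtained by finitely many successive cuts.
\end{definition}

\begin{lemma} \label{lemma:boxes}
Let $B$ be a box.
\begin{enumerate}
\item The two parts of a cut are boxes, and so is any non-empty intersection of two boxes. The boxes of the rooted convex subcomplex $B$ are exactly the boxes of $X$ that lie in $B$.
\item A subdivision of $B$ restricts to a subdivision of any box $B'\subseteq B$.
\item Given finitely many hyperplanes, $B$ has a subdivision in which no piece is crossed by any of them.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose that $p$ is available at $v$, and $u\supseteq v$ is a vertex with $p\notin u$. Either $p$ is available at $u$, or it conflicts with a member of $u$. In the second case no vertex containing $u$ contains $p$. So the formula for $B(u,\Phi)$ still defines a box if $\Phi\cap u=\emptyset$ and each member of $\Phi$ is available at some vertex contained in $u$. This covers parts of cuts, intersections, and boxes of $B$. Conversely, a box $B(v',\Phi')\subseteq B(v,\Phi)$ is defined inside $B(v,\Phi)$ by $v'$ and $\Phi'-\Phi$. This proves (1).

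By the same observation, a hyperplane that is available at the root of a box and crosses a smaller box is available at the root of the latter. Now (2) follows by induction on the number of cuts.

For (3), enlarge the given set to a finite ideal. If some of its members cross a piece, then a minimal one among them is available at the root of that piece, and we cut along it. The process terminates.
\end{proof}

By (2), the common refinement of two subdivisions of $B$ can be obtained from either of them by further cuts. The subdivisions of $B$ therefore form a poset with finite joins.

\subsection{Definition of the groups}

\begin{definition} (Finite similarity structures)
A \emph{similarity structure} on $X$ is a collection of root-preserving cubical isomorphisms between boxes, called \emph{similarities}. It must contain the identities and be closed under composition, inversion, and restriction to smaller boxes. The similarity classes of boxes are the \emph{types}. The structure is \emph{finite} if there are finitely many types and each box has finitely many similarities onto itself.
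\end{definition}

We fix a finite similarity structure, and extend it in the obvious way to finite disjoint unions of copies of $X$.

\begin{definition} (Regions and quasi-automorphisms)
A \emph{region} is a finite union of boxes in such a disjoint union. An \emph{embedding} $U\to U'$ of regions is an injection that is a similarity on each member of some finite partition of $U$ into boxes. A bijective embedding is an \emph{isomorphism}. We let $Q(U)$ be the group of isomorphisms $U\to U$.
\end{definition}

By Lemma \ref{lemma:boxes}, the regions in $X$ form the Boolean algebra generated by the half-spaces, and each is a finite disjoint union of boxes. Their closures are the clopen subsets of $\overline X$. We call a region a neighborhood of each point of its closure. Isomorphisms extend to homeomorphisms of the closures. If $U\subseteq U'$, then we regard $Q(U)$ as a subgroup of $Q(U')$.

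\begin{example}
On the binary tree $\mathcal T$, allow the isomorphisms that respect left and right children. Then $Q(\mathcal T)=QV$. A box of a product is a product of boxes, and products of similarities form a finite similarity structure. This defines $dQV=Q(\mathcal T^d)$.
\end{example}

\begin{example} \label{example:cocompact}
Let $\Gamma$ act properly and cocompactly on a connected $X$. Allow the restrictions of elements of $\Gamma$ that take a box onto a box and root to root. A set $B$ is a box with root $v$ exactly when $B$ is an intersection of half-spaces that contain $v$ and are bounded by hyperplanes adjacent to $v$, and $v$ is the vertex of $B$ nearest to $o$. The structure is therefore finite.

Given $\gamma\in\Gamma$, subdivide $X$ so that no piece is crossed by a hyperplane separating $o$ from $\gamma^{-1}o$. These two vertices have the same nearest vertex in each piece, so $\gamma$ is a similarity on each piece. Thus $Q(X)$ is the group of permutations that agree with an element of $\Gamma$ on each of the parts into which some finite set of hyperplanes divides $X$. We denote it by $Q(\Gamma,X)$.
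\end{example}

\subsection{Large regions} \label{subsection:large}

Let $\Sigma$ be a non-empty set of types that is closed under passing to smaller boxes. A \emph{$\Sigma$-region} is a finite union of boxes with types in $\Sigma$. Under disjoint union, the isomorphism classes $[U]$ of $\Sigma$-regions form a commutative monoid $M$, generated by $\Sigma$. Let $K$ be its Grothendieck group. We write $x\le y$ if $y\in x+M$, so that $[U]\le[U']$ means that $U$ embeds in $U'$.

\begin{lemma} \label{lemma:cancel}
There is a positive multiple $z$ of the sum of the generators of $M$ such that any $x,y\ge z$ with the same image in $K$ are equal.
\end{lemma}

\begin{proof}
Let $z_0$ be the sum of the generators. The congruences defined by $x+nz_0=y+nz_0$ increase with $n$, and their union is equality in $K$. By R\'edei's theorem \cite{Freyd}, every congruence on a finitely generated commutative monoid is finitely generated. So the chain is constant from some $n\ge1$ onward, and we take $z=nz_0$.
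\end{proof}

A $\Sigma$-region $U$ is \emph{$n$-large} if $[U]\ge nz$, and \emph{large} if it is $1$-large. We will often use the following consequence of the lemma, for $n\ge1$:
\begin{equation} \label{equation:complement}
\begin{gathered}
\text{if $U$ is $(n+b)$-large, $U'\subseteq U$, $[U']\le bz$, and $U-U'$ is large,}\\
\text{then $U-U'$ is $n$-large.}
\end{gathered}
\end{equation}
We will also use Dickson's lemma: a subset of $\N^\Sigma$ has finitely many minimal elements, and an infinite subset contains an infinite increasing sequence.

\section{Poles and their characters} \label{section:poles}

In this section $X$ is infinite and $Q=Q(X)$.

\subsection{Poles}

\begin{definition} (Poles and abundant boxes)
A \emph{pole} is a point of $\overline X$ with finite $Q$-orbit. A box is \emph{abundant} if $X$ contains arbitrarily many pairwise disjoint boxes of its type.
\end{definition}

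A box inside an abundant box is abundant. Here and in Section \ref{section:length}, we take $\Sigma$ to be the set of abundant types.

\begin{lemma} \label{lemma:poles}
A point is a pole if and only if no abundant box is a neighborhood of it. There are finitely many poles, and similarities preserve them. Every $\Sigma$-region embeds in $X$.
\end{lemma}

\begin{proof}
Call a point \emph{rare} if no abundant box is a neighborhood of it. Finitely many distinct rare points have disjoint box neighborhoods, none of which is abundant. The number of such boxes is bounded, so there are finitely many rare points. Every other point has arbitrarily small abundant neighborhoods, so similarities preserve rarity. Hence rare points are poles.

Suppose that $\eta$ is not rare. Some type occurs infinitely often in a nested basis of abundant neighborhoods of $\eta$. So $\eta$ has an abundant neighborhood $B$ such that every neighborhood of $\eta$ contains a box similar to $B$. If $\eta'$ is the image of $\eta$ under a similarity defined on $B$, then every neighborhood of $\eta'$ also contains such a box. There are infinitely many points $\eta'$. Each lies in the orbit of $\eta$, as we see by exchanging small disjoint neighborhoods. Thus $\eta$ is not a pole.

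By compactness, any $\Sigma$-region embeds in a formal disjoint union $B_1\sqcup\dots\sqcup B_k$ of boxes like $B$. Choose corresponding points $\eta'_1,\dots,\eta'_k$ that are distinct, and place a copy of $B_j$ close to $\eta'_j$.
\end{proof}

It follows that a region in $X$ is a $\Sigma$-region exactly when its closure contains no pole.

\subsection{The neighborhoods of a pole}

\begin{definition} (Directions and characters)
Regard a pole $\xi$ as a poset of hyperplanes. An infinite ideal $P\subseteq\xi$ is \emph{minimal} if every infinite ideal contained in $P$ is cofinite in $P$. A \emph{direction} at $\xi$ is a class of minimal ideals modulo finite differences.

A similarity $g$ that is defined near $\xi$ and fixes $\xi$ induces an order isomorphism between cofinite subsets of $\xi$, so it permutes the directions. If it fixes the direction $i$ represented by $P$, then we set
\[ \chi_i(g)=|g(v)\cap P|-|v\cap P|, \]
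where $v\subseteq\xi$ is any sufficiently large vertex. This number depends only on $i$ and the germ of $g$ at $\xi$, and it is additive in $g$.
\end{definition}

For $\alpha,\beta\in\N^r$, let $\alpha\vee\beta$ denote the coordinatewise maximum. The standard basis vectors are $\mathbf e_i$, and $\one$ is their sum.

\begin{proposition} \label{proposition:orthant}
A pole $\xi$ has finitely many directions $1,\dots,r$. There are a box neighborhood $N_\xi$ of $\xi$ and commuting similarities $t_1,\dots,t_r$ from $N_\xi$ onto smaller boxes, all fixing $\xi$ and its directions, such that:
\begin{enumerate}
\item the boxes $t^\alpha N_\xi=t_1^{\alpha_1}\cdots t_r^{\alpha_r}N_\xi$ form a neighborhood basis at $\xi$;
\item $t^\alpha N_\xi\cap t^\beta N_\xi=t^{\alpha\vee\beta}N_\xi$;
\item $\chi_i(t_i)>0$, and $\chi_j(t_i)=0$ for $j\ne i$;
\item the germs of the $t_i$ generate a copy of $\Z^r$ of finite index in the group of germs of similarities fixing $\xi$.
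\end{enumerate}
\end{proposition}

\begin{proof}
If $\xi$ is a vertex, then we take $N_\xi=\{\xi\}$ and $r=0$. Assume that $\xi$ is infinite. Since there are finitely many types, the number of hyperplanes available at a vertex is bounded, say by $w$. The members of a finite antichain in $\xi$ are all available at the set of their predecessors. So antichains in $\xi$ have at most $w$ elements.

\emph{Step 1: a neighborhood basis.} Let $\Phi$ be the set of $p\notin\xi$ for which $\xi\cup\{p\}\in\overline X$. Each such $p$ is available at all sufficiently large vertices contained in $\xi$. Thus $\Phi$ is finite, and all its members are available at some $v_0\subseteq\xi$. For vertices $v$ with $v_0\subseteq v\subseteq\xi$, put $N_v=B(v,\Phi)$. Then $N_u\cap N_v=N_{u\cup v}$.

If $\eta\in\overline X$ properly contains $\xi$, then a minimal element of $\eta-\xi$ lies in $\Phi$. So the closures of the $N_v$ intersect in $\{\xi\}$, and the $N_v$ form a neighborhood basis. Enlarge $v_0$ so that $\overline{N_{v_0}}$ contains no other pole. Every similarity $N_u\to N_v$ now fixes $\xi$ and induces an isomorphism $\xi-u\to\xi-v$. The posets $\xi-v$ therefore fall into finitely many isomorphism classes.

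\emph{Step 2: the directions.} Let $P=\xi-v_0$ and let $J$ be an ideal of $P$. We claim that only finitely many elements of $J$ lie below an element of $P-J$.

Suppose that $q$ covers $p$ in $P$. Deleting the predecessors of $p$ leaves a poset $\xi-v$ in which $p$ is minimal. At most $w^2$ elements of that poset cover a minimal element. By Step 1, there is therefore a constant $\kappa$ such that $q$ has at most $\kappa$ predecessors in $P$ that are not below $p$. Now a saturated chain from an element of $J$ to an element of $P-J$ includes a covering pair $p\in J$, $q\notin J$. This $q$ has at most $\kappa$ predecessors in $P-J$. The elements of $P-J$ with that property form a union of $\kappa+1$ antichains, so they are finite in number. Each has finitely many predecessors, and the claim follows.

Enlarging $v_0$, choose a partition $P=P_1\sqcup\dots\sqcup P_r$ into infinite sets, with no comparabilities between different sets, and with $r\le w$ as large as possible. We may also assume that $v_0$ contains the maximal elements of $\xi$. Then every proper ideal $J$ of $P_i$ is finite. Indeed, $P_i-J$ is infinite, since it has no maximal element. If $J$ were infinite as well, then the claim would let us increase $r$ after another enlargement of $v_0$.

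In particular, each element of $P_i$ lies below all but finitely many of the others. The directions at $\xi$ are therefore represented by the ideals $v_0\cup P_i$. The sets $P_i-v$ are the connected components of the poset $\xi-v$.

\emph{Step 3: the similarities.} The $N_v$ fall into finitely many classes under similarities that fix all directions. So for each $i$ there are finite ideals $u_i\subsetneq u'_i$ of $P_i$ and a similarity $t_i:N_{v_0\cup u_i}\to N_{v_0\cup u'_i}$ that fixes all directions. For $j\ne i$, it induces an automorphism of $P_j$. This automorphism preserves each antichain of elements with a given number of predecessors, so its order divides $w!$. Replacing $t_i$ by a power, we assume that it is the identity on each such $P_j$. Then (3) holds.

\emph{Step 4: the germs.} Let $\mathcal G$ be the group of germs that fix $\xi$ and all directions. We show that $\chi=(\chi_1,\dots,\chi_r):\mathcal G\to\Z^r$ has finite kernel.

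All sufficiently large finite ideals of $P_i$ contain $u'_i$. So, for large $n$, the map $t_i$ matches the ideals of $P_i$ of size $n$ with those of size $n+\chi_i(t_i)$. The number of ideals of a given size is therefore bounded.

Let $g$ represent a germ. Choose $u,u'$ with $N_{u'}\subseteq g(N_u)\subseteq N_{v_0}$. For large $v$ we have $g(v)\supseteq u'$, and hence
\[ g(N_v)=\{y\in g(N_u)\mid y\supseteq g(v)\}=N_{g(v)}. \]
Any finite subset of $\ker\chi$ is thus represented by similarities $N_v\to N_{v'}$, with one fixed $v$, and with $|v'\cap P_i|=|v\cap P_i|$ for all $i$. The number of such similarities is bounded independently of $v$, so $\ker\chi$ is finite.

Now $\mathcal G$ is finitely generated with finite commutator subgroup, so its center has finite index. After passing to powers again, the germs of the $t_i$ commute, and (4) holds.

Finally, put $v(\alpha)=\bigcup_i t_i^{\alpha_i}(v_0\cup u_i)$. These vertices exhaust $\xi$, and
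\[ t_iN_{v(\alpha)}=N_{v(\alpha+\mathbf e_i)},\qquad v(\alpha)\cup v(\beta)=v(\alpha\vee\beta). \]
Let $N_\xi=N_{v(\alpha)}$, with $\alpha$ so large that the $t_i$ commute on this box. Then (1) and (2) hold.
\end{proof}

Let $D$ be the finite set of all directions at all poles. The subgroup $Q^0$ that fixes every pole and every direction has finite index in $Q$. Each $\chi_i$ ($i\in D$) is a homomorphism $Q^0\to\Z$. As before, $Q_c$ is the subgroup of elements that are the identity near every pole.

\section{The groups of large regions} \label{section:large}

In this section $\Sigma$ is any set of types as in Subsection \ref{subsection:large}, and all regions are $\Sigma$-regions. We will show that $Q(Y)$ has type $F_m$ once $Y$ is $n$-large, for an $n$ that does not depend on $Y$.

\subsection{Brown's criterion and two topological lemmas}

\begin{theorem} \label{theorem:Brown} \textup{(\cite{Brown}; see also \cite[Chapter 7]{Geoghegan})}
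Let a group $G$ act cellularly on a CW-complex $W$, with cell stabilizers of type $F_m$.
\begin{enumerate}
\item If $W$ is $(m-1)$-connected and the action is cocompact, then $G$ has type $F_m$.
\item Suppose that $W$ is contractible and is an increasing union of cocompact invariant subcomplexes $W_t$. If each $W_t$ includes into some $W_{t'}$ by a map that is trivial on $\pi_k$ for $k<m$, then $G$ has type $F_m$. If $G$ has type $FP_m$, then each $W_t$ includes into some $W_{t'}$ by a map that is trivial on $\widetilde H_k$ for $k<m$. \qed
\end{enumerate}
\end{theorem}

We will use the Morse Lemma \cite{BB}, the Carrier Lemma, and the Nerve Theorem \cite[Section 10]{Bjorner} in their usual forms. The first lemma below is standard. The second is a variant of a general position argument from \cite{BF}.

\begin{lemma} \label{lemma:fiber}
Let $A$ and $Z$ be finite-dimensional regular CW-complexes. Let $\mathcal E$ be a subcomplex of $A\times Z$, with fiber $Z(a)$ over the interior of a cell $a$ of $A$. If each $Z(a)$ is $(k-\dim a)$-connected, then the projection $\mathcal E\to A$ is $(k+1)$-connected.
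\end{lemma}

\begin{proof}
Let $\mathcal E_j$ be obtained from $\mathcal E$ by collapsing the part over $A^{(j)}$ to $A^{(j)}$. The part of $\mathcal E_{j-1}$ over a closed $j$-cell $a$ is the join $\partial a*Z(a)$, which is $k$-connected. We pass to $\mathcal E_j$ by pushing out along the maps $\partial a*Z(a)\to a$. Hence each map $\mathcal E_{j-1}\to\mathcal E_j$ is $(k+1)$-connected.
\end{proof}

\begin{lemma} \label{lemma:general}
Let $\delta$ be a cell of a regular CW-complex $L$. Suppose that each cell $c$ of dimension at most $k$ is assigned a non-empty face $\delta(c)$ of $\delta$, in an order-reversing way. Suppose also that for each face $a$ of $\delta(c)$ there is a cell $c\vee a$, containing $c$ and $a$, which depends monotonically on both. Then $L$ is $k$-connected.

In particular, let $\mathcal F$ be a family of non-empty sets of size at most $s$, with more than $(k+1)s$ pairwise disjoint members. Then the simplicial complex of pairwise disjoint subfamilies of $\mathcal F$ is $k$-connected.
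\end{lemma}

\begin{proof}
By Lemma \ref{lemma:fiber}, the projection from $\bigcup_c c\times\delta(c)$ to $L^{(k)}$ is a homotopy equivalence. As maps to $L$, it and the projection to $\delta$ are both carried by the cells $c\vee a$, so they are homotopic. Thus $L^{(k)}\to L$ is null-homotopic. For the last statement, let $\delta$ consist of the given disjoint members, and let $\delta(c)$ consist of those that miss every member of $c$.
\end{proof}

\subsection{Complexes of embeddings}

\begin{definition} (The complex $Z(L,C,Y)$)
Let $L$ be a finite simplicial complex. Let $C$ assign a region $C_J$, possibly empty, to each non-empty simplex $J$ of $L$. We say that $C$ is \emph{$b$-bounded} if $\sum_{J\ni i}[C_J]\le bz$ for every vertex $i$.

For a region $Y$, the complex $Z(L,C,Y)$ has one copy of the simplex $I\in L$ for each embedding
\[ \bigsqcup_{\emptyset\ne J\subseteq I}C_J\longrightarrow Y \]
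whose image has large complement. Faces are given by restriction. Different cells may have the same vertices.
\end{definition}

By Lemma \ref{lemma:cancel}, $Q(Y)$ acts transitively on the cells over each simplex of $L$. A \emph{cone point} of $L$ is a vertex that lies in every maximal simplex.

A single cell can occupy almost all of $Y$, so general position does not apply directly to these complexes. We get around this with a double covering argument, in the spirit of \cite{MvdK}.

\begin{proposition} \label{proposition:embeddings}
For $k\ge-1$ and $b\ge1$ there is $n(k,b)\geq 1$ with the following property. If $L$ has at least $k+2$ cone points, $C$ is $b$-bounded, and $Y$ is $n(k,b)$-large, then $Z=Z(L,C,Y)$ is $k$-connected.
\end{proposition}

\begin{proof}
We may take $n(-1,b)=b+1$. Let $k\ge0$, and put $n_0=n(k-1,b)$. By Dickson's lemma, there is $s$ such that any disjoint family of boxes with $b$-large union has a subfamily of at most $s$ boxes with $b$-large union. Set
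\[ n'=(k+2)sb+n_0,\qquad n(k,b)=n'+(k+1)b. \]

Let $i$ be a cone point, let $L'$ be its link, and let $Z'=Z(L',C,Y)$. Then $Z'$ is $(k-1)$-connected. The link in $Z$ of a vertex $x$ over $i$ is $Z(L',C',Y-x(C_i))$, where $C'_J=C_J\sqcup C_{J\cup\{i\}}$. The system $C'$ is again $b$-bounded, so this link is $(k-1)$-connected by \eqref{equation:complement} and induction. We obtain $Z$ from $Z'$ by attaching cones on these links, so the pair $(Z,Z')$ is $k$-connected. It remains to show that a map from $S^k$ to a finite subcomplex $Z''$ of the $k$-skeleton of $Z'$ is null-homotopic in $Z$.

For a cell $c$ of $Z''$, let $Y_c$ be the complement of its image. By \eqref{equation:complement}, we can choose $n'$ disjoint large regions in $Y_c$. Partition $Y$ into boxes so finely that each chosen region, for every $c$, is a union of boxes of the partition. Let $\mathcal F$ be the family of $b$-large unions of at most $s$ of these boxes. Let $A$ be the $(k+1)$-skeleton of the complex of disjoint subfamilies of $\mathcal F$. Let $A(c)\subseteq A$ be spanned by the members that lie in $Y_c$. Each $Y_c$ contains $(k+2)s$ disjoint members of $\mathcal F$. So $A$ and all the $A(c)$ are $k$-connected, by Lemma \ref{lemma:general}.

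The union $U_a$ of a simplex $a$ of $A$ consists of at most $(k+2)s$ boxes. Hence every $Y_c-U_a$ is $n_0$-large, and so is $Y-U_a$. It follows that the subcomplex $Z'(a)=Z(L',C,Y-U_a)$ is $(k-1)$-connected, and that it contains $c$ whenever $a\in A(c)$. If $a$ is a vertex, choose an embedding of $\bigsqcup_{J\ni i}C_J$ in $U_a$. This extends $Z'(a)$ to a cone in $Z$.

Let $\mathcal E\subseteq A\times Z$ have these cones as its fibers over vertices, and $Z'(a)$ as its fiber over any other simplex $a$. By Lemma \ref{lemma:fiber}, $\mathcal E$ is $k$-connected. It contains $\bigcup_c A(c)\times c$, whose projection to $Z''$ is $(k+1)$-connected by the same lemma. Up to homotopy, our map $S^k\to Z$ therefore factors through $\mathcal E$, and it is null-homotopic.
\end{proof}

\subsection{Complexes of tilings}

\begin{definition} (Tilings)
A \emph{tile} in $Y$ is an embedding of a box with type in $\Sigma$ into $Y$, taken up to precomposition with similarities. A \emph{tiling} of a region $U\subseteq Y$ is a finite set of tiles whose images partition $U$. We write $v\le w$, and call $w$ a \emph{subdivision} of $v$, if $w$ is obtained by restricting each tile of $v$ to the pieces of a subdivision of its domain. The \emph{size} $|v|$ is the number of tiles. The vector $h(v)\in\N^\Sigma$ counts the tiles of each type.
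\end{definition}

The tilings above $v$ form a product of posets of subdivisions, so they have joins. Every tiling can be subdivided until its tiles are inclusions of boxes. By Lemma \ref{lemma:boxes}(2) and (3), any two tilings of $U$ therefore have a common subdivision. A tiling has finitely many subdivisions of each size, and is itself a subdivision of only finitely many tilings. The group $Q(Y)$ acts on the tilings of $Y$ with finite stabilizers, and its orbits are the fibers of $h$.

\begin{proposition} \label{proposition:large}
For each $m\geq 1$ there is $n$ such that $Q(Y)$ has type $F_m$ for every $n$-large region $Y$.
\end{proposition}

\begin{proof}
Call a vector in $\N^\Sigma$ \emph{large} if its image in $M$ is at least $z$. Call it \emph{null} if it is non-zero and its image in $K$ is zero. There are finitely many minimal large vectors $r$ and minimal null vectors $g$. By Lemma \ref{lemma:cancel}, $r+g$ and $r$ describe isomorphic regions, and we fix an isomorphism for each pair. So there is $s\ge2^{m+1}$, bounding the sum of the entries of every $r$, with the following property:
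\begin{quote}
$(*)$ for each tiling of a region with vector $r+g$, there is a tiling of that region with vector $r$, such that the two have a common subdivision of size at most $s$.
\end{quote}
Put $n=ms+1$, and let $Y$ be $n$-large. Let $\mathcal P$ be the poset of tilings of $Y$ that have $n$ disjoint subsets with large vectors. It is non-empty and closed under subdivision. It is therefore directed, and its order complex is contractible. A subscript $t$ will denote the subcomplex spanned by the tilings of size at most $t$. Each $\mathcal P_t$ is cocompact.

\emph{Step 1: short chains.} Let $\mathcal R\subseteq\mathcal P$ consist of the chains $v_0<\dots<v_k$ with $|v_k|-|v_0|\le2^m$. We show that the pairs $(\mathcal P,\mathcal R)$ and $(\mathcal P_t,\mathcal R_t)$ are $m$-connected, following \cite{Stein}.

Adjoin the intervals $[v,w]$ with $|w|-|v|>2^m$, in increasing order of $|w|-|v|$. Each is contractible and is attached along the suspension of the open interval $(v,w)$. The atoms of $[v,w]$ are single cuts, and a join of $j$ atoms has size less than $|v|+2^j$. So any $m$ or fewer atoms have a join in $(v,w)$. Covering $(v,w)$ by the sets of elements above the atoms, we see from the Nerve Theorem that it is $(m-2)$-connected. The assertion follows. In particular, $\mathcal R$ is $(m-1)$-connected.

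\emph{Step 2: a larger complex.} A \emph{local simplex} is a set of at least two tilings of one region, called its \emph{support}. These tilings must have distinct sizes, must have a common subdivision of size at most $s$, and must not all share a tile.

Consider a family of local simplices with disjoint supports, together with a tiling of the rest of $Y$. Choosing one member of each local simplex gives a tiling of $Y$. If all of the resulting tilings lie in $\mathcal P$, then we regard them as the vertices of a cell, namely the product of the simplices. To obtain a face, we replace each local simplex by a non-empty subset, and transfer the tiles common to that subset to the rest of $Y$.

These cells form a locally finite regular CW-complex $\mathcal K$, on which $Q(Y)$ acts. Each $\mathcal K_t$ is cocompact. Since $s\ge2^{m+1}$, we have $\mathcal R\subseteq\mathcal K$. Size extends affinely over the cells and is non-constant on edges, so it is a Morse function.

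\emph{Step 3: descending links.} Put $q=ns+ms+n$. All but finitely many of the vectors $h(v)$ satisfy $h(v)\ge qg$ for some minimal null $g$. Otherwise, the exceptions would contain an infinite increasing sequence. Its successive differences would be null, and $q$ of them would dominate the same $g$, which is a contradiction.

Let $v\in\mathcal P$ satisfy $h(v)\ge qg$. Membership in $\mathcal P$ means that $h(v)\ge r_1+\dots+r_n$ for some minimal large vectors $r_j$. The entries of such a sum are at most $ns$. So $v$ has disjoint subsets with vectors $r_1+g,\dots,r_n+g$. By $(*)$, they give $n$ descending edges at $v$, with disjoint supports. Each edge subtracts $g$ from $h$.

Let $c$ be a cell of dimension at most $m$ with top vertex $v$. Its supports contain at most $ms$ tiles of $v$, so they miss the support of at least one of the $n$ edges. Form the product of $c$ with any set of edges that it misses. A vertex of this product has vector $h(w)-jg$, where $w$ is a vertex of $c$ and $j\le n$. That vector equals $h(w)$ where $g$ vanishes, and its other entries are at least $q-n-ms=ns$. So the vertex lies in $\mathcal P$, and the product is a cell of $\mathcal K$. Taking $c=v$ shows that the $n$ edges span a cube.

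Lemma \ref{lemma:general} now shows that the descending link of $v$ is $(m-1)$-connected. Thus $(\mathcal K,\mathcal K_t)$ is $m$-connected for all large $t$.

\emph{Step 4: return to $\mathcal P$.} Fix such a $t$. We define an order-preserving map $\omega$ from the cells of $\mathcal K_t$ to $\mathcal P$, by induction on dimension. If $c$ lies in $\mathcal R$, then $\omega(c)$ is its top vertex. Otherwise, $\omega(c)$ is an upper bound of least size for the values on the proper faces of $c$. By induction, those values are subdivisions, of bounded size, of vertices of $c$. They form finitely many configurations up to the action of $Q(Y)$, so $|\omega(c)|$ is bounded too. We obtain a map $\mathcal K_t\to\mathcal P_{t'}$ for some $t'$. Its restriction to $\mathcal R_t$ is homotopic to the inclusion.

A sphere of dimension less than $m$ in $\mathcal P_t$ can be homotoped into $\mathcal R_t$. It then bounds in $\mathcal R$, hence in $\mathcal K$, hence in $\mathcal K_t$, and hence in $\mathcal P_{t'}$. Theorem \ref{theorem:Brown}(2) completes the proof.
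\end{proof}

\subsection{Subgroups that contain the commutator subgroup}

\begin{lemma} \label{lemma:abelian}
If $U\subseteq Y$ and $U$ is $n(0,1)$-large, then $Q(U)$ maps onto the abelianization of $Q(Y)$.
\end{lemma}

\begin{proof}
By induction, we may assume that $Y-U$ is a box $B$. Let $L$ be an edge. Let $C$ assign $B$ to both of its vertices, and $\emptyset$ to the edge itself. Then $Q(Y)$ acts on the connected graph $Z(L,C,Y)$ with an edge as fundamental domain. So it is generated by two vertex stabilizers, and both are conjugate to $Q(U)$.
\end{proof}

We need the following case of a theorem of Kuckuck \cite{Kuckuck}. Suppose that two groups of type $F_m$ map onto the same abelian group, and that one of the kernels has type $F_{m-1}$. Then their fiber product has type $F_m$.

\begin{proposition} \label{proposition:coabelian}
For each $m$ there is $n$ such that, if $Y$ is $n$-large and $[Q(Y),Q(Y)]\le H\le Q(Y)$, then $H$ has type $F_m$.
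\end{proposition}

\begin{proof}
We induct on $m$, the case $m=0$ being trivial. Choose a region $U$ with $[U]=bz$, where $b\ge n(0,1)$ and $Q(U)$ has type $F_m$. Let $L$ be an $m$-simplex. Let $C$ assign $U$ to the vertices and $\emptyset$ to the other faces. Let $\overline Z$ be the quotient of $Z(L,C,Y)$ that records only the image of each copy of $U$. Choosing an embedding for each image gives a section of the quotient map. So $\overline Z$ is $(m-1)$-connected when $n$ is large.

The stabilizer in $Q(Y)$ of a cell $(U_0,\dots,U_p)$ is $\Gamma_1\times\Gamma_2$, where
\[ \Gamma_1=Q\Big(Y-\bigcup_j U_j\Big),\qquad \Gamma_2=\prod_j Q(U_j). \]
For large $n$, both factors have type $F_m$, by \eqref{equation:complement} and Proposition \ref{proposition:large}. Both map onto $Q(Y)/H$, by Lemma \ref{lemma:abelian}. Hence $H$ acts cocompactly on $\overline Z$, and its cell stabilizers are fiber products of $\Gamma_1$ and $\Gamma_2$ over $Q(Y)/H$. For large $n$, the kernel $H\cap\Gamma_1$ has type $F_{m-1}$ by induction. The stabilizers thus have type $F_m$, and Theorem \ref{theorem:Brown}(1) applies.
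\end{proof}

\section{The finiteness length} \label{section:length}

We return to the setting of Section \ref{section:poles}.

\subsection{The complex of charts}

Choose the boxes $N_\xi$ of Proposition \ref{proposition:orthant} to be disjoint, and let $N$ be their union. Extend each $t_i$ ($i\in D$) to $N$ by the identity on the other boxes. For $I\subseteq D$, put $t^I=\prod_{i\in I}t_i$.

Let $G$ consist of the $g\in Q^0$ whose germ at the set of poles equals $t^{\nu(g)}$ for some $\nu(g)\in\Z^D$. Then $G$ has finite index in $Q$, and the kernel of $\nu:G\to\Z^D$ is $Q_c$. On $G$, the character $\chi_i$ is a positive multiple of the coordinate $\nu_i$.

For $J\subseteq D$, put $C_J=N-\bigcup_{j\in J}t_jN$. This is a $\Sigma$-region if $J\ne\emptyset$, and each $C_i=C_{\{i\}}$ is non-empty. If $\alpha_i=0$, then Proposition \ref{proposition:orthant}(2) shows that $t^\alpha y\in t_iN$ if and only if $y\in t_iN$. In particular, $t^\alpha C_i\subseteq C_i$. Sorting the points of $N$ by the sets $t_iN$ that contain them, we also get
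\begin{equation} \label{equation:pieces}
N=t^IN\ \sqcup\bigsqcup_{\emptyset\ne J\subseteq I}t^{I-J}C_J\qquad(I\subseteq D).
\end{equation}

\begin{definition} (Charts and the complex $W$)
A \emph{chart} is an embedding $f:N\to X$ whose germ at the poles is $t^{\nu(f)}$ for some $\nu(f)\in\Z^D$, and for which the $\Sigma$-region $Y_f=X-f(N)$ is large. Let $W$ be the space of pairs $(f,y)$, where $f$ is a chart and $y\in[0,\infty)^D$, subject to the identifications $(ft_i,y)=(f,y+\mathbf e_i)$.
\end{definition}

The space $W$ has one cube for each chart $f$ and each $I\subseteq D$. The corners of this cube are the charts $ft^J$, for $J\subseteq I$. The map $\nu(f,y)=\nu(f)+y$ embeds each cube in $\R^D$. The group $G$ acts on $W$ by composition, and the stabilizer of a cube with bottom corner $f$ is $Q(Y_f)$. By Lemma \ref{lemma:poles}, for any $n$, the region $X-t^\alpha N$ is $n$-large once all entries of $\alpha$ are large.

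Let $\partial:\Z^D\to K$ send $\mathbf e_i$ to $[C_i]$. We have $Y_{ft_i}=Y_f\sqcup f(C_i)$, and $ft^\alpha=t^{\nu(f)+\alpha}$ when all entries of $\alpha$ are large. Hence
\begin{equation} \label{equation:flux}
[Y_f]=[X-N]+\partial\nu(f)\quad\text{in }K.
\end{equation}
By Lemma \ref{lemma:cancel}, two charts lie in the same $G$-orbit if and only if they have the same value of $\partial\nu$. It follows that
\begin{equation} \label{equation:image}
\nu(G)=\ker\partial.
\end{equation}

The next lemma is a restatement of \eqref{equation:pieces}.

\begin{lemma} \label{lemma:extensions}
Let $f$ be a chart. The charts $f'$ with $f't^I=f$ correspond to the embeddings $\bigsqcup_{\emptyset\ne J\subseteq I}C_J\to Y_f$ with large complement. The embedding is given on $C_J$ by $f't^{I-J}$. For $I'\subseteq I$, replacing $f'$ by $f't^{I-I'}$ corresponds to restricting to the sets $J\subseteq I'$. \qed
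\end{lemma}

\subsection{A filtration by subcomplexes}

Fix a group $H$ with $[Q_c,Q_c]\le H\le G$. Let $\Lambda=\nu(H)$, let $E=\Lambda^\perp\subseteq\R^D$, and let $\pi:\R^D\to E$ be the orthogonal projection. Let $\mu$ be the least number of non-zero entries of a non-zero, non-negative vector in $E$. We set $\mu=\infty$ if there is no such vector. If $\mu$ is finite, then we put $m=\mu$. Otherwise $m\ge1$ is arbitrary.

We choose constants in the following order.
\begin{enumerate}
\item Every non-zero vector in $E$ has a negative entry or at least $\mu$ positive entries. By compactness, there is $\epsilon>0$ such that every unit vector in $E$ has an entry less than $-\epsilon$, or at least $\mu$ entries greater than $\epsilon$.
\item If $\mu<\infty$, fix a non-negative unit vector $\psi\in E$ whose support $S$ has $\mu$ elements. Fix an integer $\ell$ with $\ell\psi_i\ge1+\sum_j\psi_j$ for all $i\in S$. If $\mu=\infty$, let $\ell=1$.
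\item Choose $\rho$ with $2\epsilon\rho>2\sqrt{|D|}+1$ and $2\rho\ge|D|\ell^2$.
\item Choose $b\ge1$ with $2^{|D|}[N-t^{\ell\one}N]\le bz$. Choose $n$ greater than $b$, $n(m-2,b)$, $n(0,1)$, and the constant of Proposition \ref{proposition:coabelian}.
\item Choose $a_0$ such that $X-t^{a_0\one}N$ is $n$-large. Choose an integer $a\ge a_0+\rho+\rho_0$, where every point of the span of $\Lambda$ is within distance $\rho_0$ of $\Lambda$.
\end{enumerate}

\begin{definition}
For real $\lambda\ge a$, let $R_\lambda\subseteq E$ be the closed $\rho$-neighborhood of $\pi([a,\lambda]^D)$. Let $W_\lambda$ be the subcomplex of $W$ spanned by the charts $f$ with $\pi\nu(f)\in R_\lambda$. Let $W_\infty$ be the union of the $W_\lambda$.
\end{definition}

\begin{proposition} \label{proposition:filtration}
The complex $W_\infty$ is contractible, and $Y_f$ is $n$-large for each of its vertices $f$. The group $H$ acts cocompactly on each $W_\lambda$, with cell stabilizers of type $F_m$.
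\end{proposition}

\begin{proof}
If $f$ lies in $W_\infty$, then so does each $ft_i$. So $W_\infty$ is preserved by the flow $(f,y)\mapsto(f,y+\tau\one)$, for $\tau\ge0$. This flow eventually carries any finite subcomplex into the orthant $\{t^{a\one}\}\times[0,\infty)^D$. Hence $W_\infty$ is contractible.

Let $f$ be a vertex of $W_\infty$. By the choice of $a$, the vector $\nu(f)$ is congruent modulo $\Lambda$ to some $\alpha\ge a_0\one$. By \eqref{equation:flux}, \eqref{equation:image}, and Lemma \ref{lemma:cancel}, $Y_f$ is isomorphic to $X-t^\alpha N$, which is $n$-large. So $H\cap Q(Y_f)$ has type $F_m$, by Proposition \ref{proposition:coabelian}.

Finally, $\nu$ takes finitely many values modulo $\Lambda$ on the vertices of $W_\lambda$. It suffices to show that two vertices $f,f'$ with $\nu(f)=\nu(f')$ lie in one $H$-orbit. We know that $f'\in Q_cf$. The group $Q_c$ is the directed union of the groups $Q(U)$, over all $\Sigma$-regions $U$ with $Y_f\subseteq U\subseteq X$. By Lemma \ref{lemma:abelian}, $Q_c=[Q_c,Q_c]\,Q(Y_f)$. Thus $f'\in Hf$.
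\end{proof}

\subsection{Analysis of descending links}

\begin{proposition} \label{proposition:links}
For $a\le\lambda\le\lambda'\le\infty$, the pair $(W_{\lambda'},W_\lambda)$ is $(\mu-1)$-connected.
\end{proposition}

\begin{proof}
Let the \emph{height} of $\alpha\in\Z^D$ be the least $\tau\ge a$ with $\pi(\alpha)\in R_\tau$, or $\infty$ if there is none. Since $\pi(\Z^D)$ is a lattice in $E$, only finitely many heights lie below any bound. Well-order $\Z^D$ compatibly with height, and adjoin the vertices $f$ in the order of $\nu(f)$. Vertices with equal values of $\nu$ never share a cube. It suffices to show that the descending link of $f$ is $(\mu-2)$-connected when $\nu(f)$ has finite height $\tau>a$.

Let $L$ consist of the sets $\sigma\subseteq\{\pm\mathbf e_i\mid i\in D\}$, containing no opposite pair, such that $\nu(f)+\sum\sigma'$ precedes $\nu(f)$ for every non-empty $\sigma'\subseteq\sigma$. Put $C_\sigma=C_J$ if $\sigma=\{-\mathbf e_j\mid j\in J\}$, and $C_\sigma=\emptyset$ otherwise. This system is $b$-bounded, by \eqref{equation:pieces}. By Lemma \ref{lemma:extensions}, the descending link is $Z(L,C,Y_f)$.

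Let $p$ be the nearest-point projection to $\pi([a,\tau]^D)$, and let $x=\pi\nu(f)$. A point at distance less than $\rho$ from this set lies in $R_{\tau'}$ for some $\tau'<\tau$. So $x-p(x)=\rho\phi$ for a unit vector $\phi\in E$. Call $\mathbf d=\pm\mathbf e_i$ \emph{steep} if $\langle\phi,\mathbf d\rangle<-\epsilon$.

Let $\mathbf d$ be steep, and let $y\in R_\tau$ be within distance $\sqrt{|D|}$ of $x$. Since $\mathrm{id}-p$ is $1$-Lipschitz,
\[ |y+\pi(\mathbf d)-p(y)|^2\le\rho^2-2\epsilon\rho+2\sqrt{|D|}+1<\rho^2. \]
Applied to $y=x-\pi(\mathbf d)$, this shows that $-\mathbf d$ is not a vertex of $L$. Applied to the corners of a descending cube, it shows that $\mathbf d$ can be added to any simplex of $L$. So every steep vector is a cone point of $L$.

If some $+\mathbf e_i$ is steep, then $Z(L,C,Y_f)$ is a cone. Otherwise $\mu=m$ is finite and at least $\mu$ of the vectors $-\mathbf e_i$ are steep. Proposition \ref{proposition:embeddings} then gives the required connectivity.
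\end{proof}

\subsection{An essential cycle}

\begin{proposition} \label{proposition:cycle}
If $\mu<\infty$, then $\widetilde H_{\mu-1}(W_\lambda)\ne0$ for every finite $\lambda\ge a$.
\end{proposition}

\begin{proof}
Choose $\vartheta\in(0,1]^D$ such that $\alpha=\lambda\one+\rho\psi+\vartheta$ is integral, and let $f=t^\alpha$. Then $Y_f$ is $n$-large. The maximum of $\langle\psi,\cdot\rangle$ on $R_\lambda$ is $\langle\psi,\lambda\one\rangle+\rho$. Since $R_\lambda$ is convex,
\begin{equation} \label{equation:below}
\langle\psi,\nu(w)\rangle<\langle\psi,\alpha\rangle\quad\text{for all }w\in W_\lambda.
\end{equation}

We first build a sphere around $f$. Define regions $C^\ell_J$ in the same way as $C_J$, using the similarities $t_i^\ell$. Lemma \ref{lemma:extensions} holds for these as well. For each non-empty $J\subseteq S$ and each choice of signs in $\{\pm\}^J$, choose an embedding $C^\ell_J\to Y_f$. As $n>b$, we can make all the images disjoint, with large complement. Each $\sigma\in\{\pm\}^S$ then determines a chart $f_\sigma$ with $f_\sigma(t^S)^\ell=f$. The chart $f_\sigma t_i^\ell$ does not depend on $\sigma_i$.

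We can therefore define $\iota:[-\ell,\ell]^S\to W$, on the orthant with signs $\sigma$, by
\[ \iota(y)=\Big(f_\sigma,\ \sum_{i\in S}(\ell-|y_i|)\mathbf e_i\Big). \]
We have $\nu\iota(y)=\alpha-\beta$, where $\beta=\sum_{i\in S}|y_i|\mathbf e_i$. If $y$ lies on the boundary of the cube, then $\langle\psi,\vartheta-\beta\rangle\le-1$ by the choice of $\ell$. Hence
\[ |\pi(\alpha-\beta)-\pi(\lambda\one)|^2\le\rho^2-2\rho+|D|\ell^2\le\rho^2. \]
So $\iota$ maps the boundary sphere into $W_\lambda$.

We detect this sphere with a product of trees. For $i\in S$, identify each chart $f'$ with $f't_j$ for all $j\ne i$. Let $\Theta_i$ be the graph on the resulting classes that has one edge from each class $[f']$ to $[f't_i]$. There is a natural map $W\to\Theta_i$, through which $\nu_i$ factors. The graph is connected, and each vertex has exactly one edge along which $\nu_i$ increases. So $\Theta_i$ is a tree.

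The image of $\iota(y)$ in $\Theta_i$ depends only on $y_i$. As $y_i$ runs from $0$ to $\pm\ell$, it traces two descending paths from $[f]$. We claim that their first edges differ. Let $f_\pm=\iota(\pm\mathbf e_i)$. If $[f_+]=[f_-]$, then $f_+t^\gamma=f_-t^\gamma$ for some $\gamma$ with $\gamma_i=0$. This is impossible, since $\emptyset\neq t^\gamma C_i\subseteq C_i$, while $f_+(C_i)$ and $f_-(C_i)$ are disjoint by construction.

Let $\theta_i:W\to\R$ be the distance from $[f]$ in $\Theta_i$, counted positively on the branch that contains $[f_+]$ and negatively elsewhere. Put $\theta=(\theta_i)_{i\in S}$. Then $\theta\iota$ is the identity. If $\theta(w)=0$, then $\nu_i(w)=\alpha_i$ for all $i\in S$, so $w\notin W_\lambda$ by \eqref{equation:below}. Thus $\theta$ maps $W_\lambda$ into $\R^S-\{0\}$, and it takes our sphere to a generator of $\widetilde H_{\mu-1}(\R^S-\{0\})$.
\end{proof}

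\subsection{Conclusion: Proof of the main theorem}

\begin{theorem} \label{theorem:main}
Let $X$ be a locally finite CAT($0$) cubical complex with a finite similarity structure, and let $[Q_c,Q_c]\le H\le Q(X)$. Let $\mu(H)$ be the least size of a non-empty set $S\subseteq D$ for which some $\sum_{i\in S}c_i\chi_i$, with all $c_i>0$, vanishes on $H\cap Q^0$. Then $H$ has type $F_{\mu(H)-1}$ but not type $FP_{\mu(H)}$. If there is no such set, then $H$ has type $F_\infty$.
\end{theorem}

\begin{proof}
The statement is trivial for finite $X$. Otherwise we may replace $H$ by its finite-index subgroup $H\cap G$, and then $\mu(H)=\mu$. By Propositions \ref{proposition:filtration} and \ref{proposition:links}, $W_a$ is $(\mu-2)$-connected and cocompact, with stabilizers of type $F_m$. By Theorem \ref{theorem:Brown}(1), $H$ has type $F_{\mu-1}$ if $\mu$ is finite, and type $F_m$ for every $m$ if $\mu=\infty$.

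Suppose that $\mu$ is finite. The maps $\widetilde H_{\mu-1}(W_a)\to\widetilde H_{\mu-1}(W_\lambda)$ are surjective by Proposition \ref{proposition:links}. By Proposition \ref{proposition:cycle}, none of them is zero. Theorem \ref{theorem:Brown}(2) shows that $H$ does not have type $FP_\mu$.
\end{proof}

For the full group, $\mu$ can be read off from the types. A \emph{valuation} is a real function on the abundant types that is additive under cuts. Two partitions of a region into boxes have a common subdivision, so valuations are the same as homomorphisms $K\to\R$.

\begin{proposition} \label{proposition:valuation}
Consider the valuations that are non-negative on every $C_i$ and positive on at least one. The number $\mu(Q(X))$ is the least number of indices $i\in D$ for which such a valuation is positive on $C_i$. If there is no such valuation, then $Q(X)$ has type $F_\infty$.
\end{proposition}

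\begin{proof}
By \eqref{equation:image}, a homomorphism $\Z^D\to\R$ vanishes on $\nu(G)$ if and only if it is the composite of $\partial$ with a homomorphism $K\to\R$.
\end{proof}

\section{Some applications and generalizations} \label{section:applications}

\subsection{Products of trees}

Let $\mathcal T_r$ be the disjoint union of $\mathcal T$ and $r$ rays. Its similarities are those of $\mathcal T$, the isomorphisms between subrays of the $r$ rays, and all maps between single vertices. It was predicted in \cite{AAF} that adding even one ray to a forest of branching trees destroys the $F_\infty$ property.

\begin{corollary}
Let $d\ge1$. The group $dQV$ has type $F_\infty$. So does $Q(\mathcal T\times X)$, for any $X$ with a finite similarity structure. For $r\ge1$, the group $Q(\mathcal T_r^{\,d})$ has type $F_{r^d-1}$ but not type $FP_{r^d}$.
\end{corollary}

\begin{proof}
Every orbit of $QV$ in $\overline{\mathcal T}$ is infinite, so $\mathcal T\times X$ has no poles.

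The poles of $\mathcal T_r^{\,d}$ are the $r^d$ products of ends of rays. Each has one direction for each factor, and we may take the $t_i$ to be unit translations. A box is abundant unless all of its factors are rays. The $r^d$ regions $C_i$ that belong to a given factor are isomorphic, so $\mu\ge r^d$.

For the reverse inequality, consider the boxes $B\times R$, where $R$ is a product of $d-1$ rays. Give such a box the value $1$, $0$, or $-1$, according as $B$ is a vertex, a vertex of $\mathcal T$ with one of its two subtrees, or a vertex of $\mathcal T$ with both. Give all other abundant boxes the value $0$. This is a valuation. It equals $1$ on the $r^d$ regions $C_i$ of the first factor, and $0$ on the rest.
\end{proof}

\subsection{Cocompactly cubulated groups}

\begin{corollary}
Let an infinite group $\Gamma$ act properly and cocompactly on a CAT($0$) cubical complex $X$. If $\Gamma$ is not virtually abelian, then $Q(\Gamma,X)$ has type $F_\infty$, and so does every subgroup that contains its commutator subgroup. If $\Gamma$ is virtually abelian, then $Q(\Gamma,X)$ does not have type $FP_\infty$.
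\end{corollary}

\begin{proof}
Suppose that there is a pole. By Example \ref{example:cocompact} and Proposition \ref{proposition:orthant}, a finite-index subgroup of $\Gamma$ fixes it and acts with germs in $\Z^r$. Any finitely many elements with trivial germ fix a common vertex. Vertex stabilizers have bounded order, so the map to $\Z^r$ has finite kernel, and $\Gamma$ is virtually abelian. In the first case, therefore, there are no poles, $Q_c=Q(\Gamma,X)$, and Theorem \ref{theorem:main} applies.

Now let $\Gamma$ be virtually abelian. We claim that $\overline X$ is countable. If not, call a box \emph{thick} when its closure is uncountable. Choose a thick box $B$ that contains as few types of thick box as possible. It contains two disjoint thick boxes, and each of these contains a box similar to $B$. Iterating shows that $X$ has exponential growth, which is a contradiction.

Since there are finitely many types, the points of $\overline X$ have only finitely many Cantor--Bendixson ranks. The largest is an integer $d\ge1$. The points of rank $d$ are finite in number, so they are poles. The closure of an abundant box therefore has finitely many points of rank $d-1$, and counting them defines a non-negative valuation. A point $\xi$ of rank $d$ is a limit of points of rank $d-1$, and the closures of the sets $t^\alpha C_i$ cover $\overline{N_\xi}-\{\xi\}$. So the valuation is positive on some $C_i$, and $\mu$ is finite.
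\end{proof}

\subsection{The groups $QF[Y]$, $QT[Y]$, and $QV[Y]$}

Let $Y$ be a non-empty region, for any finite similarity structure, and let $\Omega=\{0,1\}^*\times Y$. Take a tree pair $(T_1,\sigma,T_2)$ that represents an element of $V$. Take also an isomorphism between the regions $\mathrm{Int}(T_1)\times Y$ and $\mathrm{Int}(T_2)\times Y$, where $\mathrm{Int}$ denotes the set of interior nodes. Extend it to $\Omega$ by sending $(uw,y)$ to $(\sigma(u)w,y)$ for each leaf $u$ of $T_1$.

The resulting permutations form a group $QV[Y]$, which maps onto $V$. Let $QF[Y]$ and $QT[Y]$ be the preimages of $F$ and $T$. If $Y$ is a point, then these groups are $QV$, $QF$, and $QT$. In general $Q(Y)$ need not be finitely generated.

\begin{theorem} \label{theorem:ordered}
The groups $QF[Y]$, $QT[Y]$, and $QV[Y]$ have type $F_\infty$ for every $Y$.
\end{theorem}

\begin{proof}
Let $G$ be one of the three groups, and fix $m\geq 1$. Let $\Sigma$ be the set of types of boxes in $Y$, and write $kY$ for a union of $k$ disjoint copies of $Y$. For any $n$, the region $kY$ is $n$-large once $k$ is large.

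Let $p_u:\Omega\to\Omega$ attach the prefix $u$. A \emph{standard frame} is a set $\{p_{u_1},\dots,p_{u_k}\}$, where the $u_j$ are the leaves of a finite binary tree, listed from left to right. A \emph{frame} is a $G$-translate of a standard frame. The group $G$ is transitive on the frames of size $k$, and each stabilizer contains $Q((k-1)Y)$ with finite index. By Proposition \ref{proposition:large}, there is $k_0$ such that these stabilizers have type $F_m$ for $k\ge k_0$.

To \emph{expand} a member $f$ of a frame is to replace it by $fp_0$ and $fp_1$. Every frame can be expanded to a standard one, so the frames of size at least $k_0$ form a directed poset. Consider an interval $[v,w]$. If $w$ comes from $v$ by expanding distinct members once each, then the interval is a triangulated cube. Otherwise the join of its atoms is less than $w$, so $(v,w)$ is contractible. As in Step 1 of Proposition \ref{proposition:large}, the cubes therefore form a contractible complex. Size is a Morse function on it, with cocompact sublevel sets. The cell stabilizers have type $F_m$. By Theorem \ref{theorem:Brown}(1), it suffices to show that the descending link of a standard frame of size $k$ is $(m-1)$-connected for large $k$.

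Call a pair $(i,j)$ of distinct indices in $\{1,\dots,k\}$ \emph{admissible} if $j=i+1$ (for $QF[Y]$), if $j\equiv i+1$ modulo $k$ (for $QT[Y]$), and always (for $QV[Y]$). Let $L$ be the complex of disjoint families of admissible pairs. For $q\le k-k_0$, a descending $q$-cube consists of $q$ disjoint admissible pairs and an embedding $qY\to(k-1)Y$, whose complement must be isomorphic to $(k-1-q)Y$. If $q\le m+1$ and $k$ is large, then by Lemma \ref{lemma:cancel} this just says that the complement is large. So the descending link has the same $m$-skeleton as $Z=Z(L,C,(k-1)Y)$, where $C$ assigns $Y$ to vertices and $\emptyset$ to the other simplices. The system $C$ is $b$-bounded, for some $b$ independent of $k$.

Let $\delta=\{(1,2),(3,4),\dots\}$. For each $S\subseteq\delta$ with $|S|\ge m+1$, let $Z_S$ be the part of $Z$ over the star of $S$. For large $k$, each $Z_S$ is $(m-1)$-connected by Proposition \ref{proposition:embeddings}. Since $Z_S\cap Z_{S'}=Z_{S\cup S'}$, the Nerve Theorem shows that the union of the $Z_S$ is $(m-1)$-connected. The pairs in a simplex of $L$ of dimension at most $m$ meet at most $2(m+1)$ members of $\delta$. So the union contains the $m$-skeleton of $Z$ once $|\delta|\ge3(m+1)$. This completes the proof.
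\end{proof}

\end{document}
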